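\documentclass[onecolumn,amsmath,amssymb]{revtex4-2}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Interaction of soliton gas jets without integrability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The kinetic theory of soliton gas is built on integrability, yet it has been found to describe the collision of two soliton gas jets in a water tank, where integrability is broken. We prove that the theory has such robustness. We consider any wave field that satisfies the focusing nonlinear Schr\"odinger equation up to a residual of arbitrary form. We suppose that its spectrum stays, in the sense of a resolvent bound $K$, within clouds of radius $\delta$ and a thin strip around the real axis. If the residual is below a fixed power of $1/K$, the soliton counting functions follow the kinetic equations with an error $O(\delta^{1-\theta}t+\ln K)$, for any $\theta>0$. For given $K$, neither the number of solitons nor the time is restricted, and no randomness is assumed. For the Dysthe equation of deep-water waves, we deduce the spectral condition from the initial data in two cases: periodic jets, up to times of the order of the inverse steepness, and random $N$-soliton jets, with $N$ up to a power of the inverse steepness.
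\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A soliton gas (SG) is a large irregular collection of solitons, described on large scales by a density of states (DOS). The first kinetic equation for the DOS was obtained by Zakharov, for a rarefied gas of Korteweg-de Vries (KdV) solitons \cite{Zakharov}. It was extended to dense gases in ref.~\cite{El03}, and to the focusing one-dimensional nonlinear Schr\"odinger equation (1D-NLSE) in refs.~\cite{EK,ET}. These derivations rely on integrability: the eigenvalues of the inverse scattering transform (IST) do not move, and collisions reduce to pairwise shifts.

Rigorous results also concern integrable systems. Kinetic equations of this type have been proved for hard rods \cite{BDS} and for the box-ball system \cite{CS}. The velocity of a tracer soliton in a deterministic modified KdV gas was established in ref.~\cite{Girotti}, and soliton positions obeying the collision rule were constructed for KdV in ref.~\cite{Doyon}. The work closest to ours is that of Aggarwal and Nicoletti \cite{AN}. They proved the hydrodynamic limit of the Toda lattice for random data of small positive density, and they point to the effect of integrability breaking as an open problem.

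Experiments raise the same problem. Fache {\it et al.}\ \cite{Fache} made two SG ``jets'' collide in a deep-water tank, a jet being a gas whose eigenvalues form a small cloud in the complex plane. The densities and velocities they measured agree with the solution of the kinetic equation found in ref.~\cite{EK}, which has also been tested numerically \cite{Congy}. However, the measured eigenvalues moved during the propagation. All that remained of isospectrality was that the two clouds stayed small and separate.

In this article, we prove that confinement of the spectrum, expressed by a resolvent bound, can replace integrability. Theorem~\ref{th:main} derives the kinetic equations for any number of jets, with an error bound, for any sufficiently small perturbation of the 1D-NLSE under which the spectrum remains confined. The perturbation may be nonlocal, dissipative or random, and it is not required to tend to zero as the gas grows. Theorems~\ref{th:per} and \ref{th:rand} establish confinement for the Dysthe equation used in ref.~\cite{Fache} to model the tank. To our knowledge, the SG kinetic equations had not been derived before for a perturbed wave equation.

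The method borrows from the spectral theory of ergodic operators. It uses the relation between the growth of solutions and the DOS \cite{Thouless72}, the subharmonicity of Lyapunov exponents \cite{CraigSimon}, and the counting of states by winding numbers in spectral gaps \cite{JM,Thouless83}. A Thouless-type formula is also central to ref.~\cite{AN}, where it is applied to individual eigenvectors. We follow no individual eigenvalue. We obtain the soliton velocity from the maximum principle, applied to the transfer matrix along a path in space-time.

In Sec.~\ref{sec:background}, we recall the kinetic description of jets and state the main theorem. Sec.~\ref{sec:proof} contains its proof. In Sec.~\ref{sec:water}, we apply it to deep-water waves.

\section{Theoretical background and main result}\label{sec:background}

In this section, we write the kinetic equations in terms of counting functions. We then define these functions for a field that need not solve the 1D-NLSE.

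\subsection{Kinetic description of SG jets}

Fix distinct points $\lambda_1,\dots,\lambda_n$ in the upper half-plane. The free velocities and collision shifts of the corresponding solitons are
\begin{equation}
v_j=-4\,\mathrm{Re}\,\lambda_j,\qquad
\kappa_{jk}=\frac1{\gamma_j}\ln\left|\frac{\lambda_j-\lambda_k^*}{\lambda_j-\lambda_k}\right|,\qquad
\gamma_j=\mathrm{Im}\,\lambda_j ,
\end{equation}
with $\kappa_{jj}=0$. In the kinetic theory, the densities $\rho_j$ and velocities $s_j$ of the jets obey \cite{EK,EKPZ}
\begin{equation}\label{eq:kin}
\partial_t\rho_j+\partial_x(s_j\rho_j)=0,\qquad s_j=v_j+\sum_k\kappa_{jk}\rho_k(s_j-s_k).
\end{equation}
We use the integrated form of these equations \cite{DSY,HD},
\begin{equation}\label{eq:int}
\bar N_j=g_j(\bar y_j),\qquad \bar y_j=x-v_jt-\sum_k\kappa_{jk}\bar N_k .
\end{equation}
Here the $g_j$ are nondecreasing functions whose Lipschitz constants satisfy
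\begin{equation}\label{eq:nu}
\max_j\mathrm{Lip}(g_j)\;\max_j\sum_k\kappa_{jk}<\tfrac12 .
\end{equation}
By contraction, Eq.~\eqref{eq:int} has a unique Lipschitz solution $\bar N_j(x,t)$, which we call a {\it kinetic solution}. Differentiation shows that $\rho_j=\partial_x\bar N_j$ and $s_j=-\partial_t\bar y_j/\partial_x\bar y_j$ solve Eq.~\eqref{eq:kin} weakly.

The experiment of ref.~\cite{Fache} has $\lambda_{1,2}=\mp\alpha+i\gamma$ and $\kappa_{12}=\kappa_{21}=\kappa=(2\gamma)^{-1}\ln(1+\gamma^2/\alpha^2)$. Two uniform jets meeting at the origin correspond to $g_1(y)=\rho_{10}\min(y,0)$ and $g_2(y)=\rho_{20}\max(y,0)$. In the overlap region, Eq.~\eqref{eq:int} gives the law that was measured,
\begin{equation}\label{eq:law}
\rho_{1c}=\frac{\rho_{10}(1-\kappa\rho_{20})}{1-\kappa^2\rho_{10}\rho_{20}},\qquad
s_{1c}=4\alpha\,\frac{1-\kappa(\rho_{1c}-\rho_{2c})}{1-\kappa(\rho_{1c}+\rho_{2c})}.
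\end{equation}
For the second jet, the indices are exchanged and $\alpha$ becomes $-\alpha$.

\subsection{Spectral confinement and soliton counting}

Let $\psi$ be a smooth field on $\mathbb R\times[0,T]$, bounded together with its derivatives. Its residual $F$, and the size $\varepsilon$ of the residual, are defined by
\begin{equation}\label{eq:nls}
i\psi_t+\psi_{xx}+2|\psi|^2\psi=F,\qquad \varepsilon=\sup_{x,t}\int_x^{x+1}|F(x',t)|\,dx' .
\end{equation}
With $\sigma_3=\mathrm{diag}(1,-1)$, the Lax matrices are
\begin{equation}
U=-i\lambda\sigma_3+Q,\quad
V=-2i\lambda^2\sigma_3+2\lambda Q+i\begin{pmatrix}|\psi|^2&\psi_x\\ \psi_x^*&-|\psi|^2\end{pmatrix},\quad
Q=\begin{pmatrix}0&\psi\\-\psi^*&0\end{pmatrix}.
\end{equation}
The matrix $E=U_t-V_x+[U,V]$ has norm $|F|$. The IST spectrum at time $t$ is the spectrum of $L(t)=i\sigma_3(\partial_x-Q)$ in $L^2(\mathbb R)$.

Let $A\ge1$ and $K\ge A/\delta$. We call the discs $|\lambda-\lambda_j|<\delta$ the {\it clouds}. We denote by $\Omega$ the half-plane $\mathrm{Im}\,\lambda\ge\delta/A$ with the clouds removed. The field is {\it $(\delta,A,K)$-confined} if
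\begin{equation}\label{eq:conf}
|\psi|\le A,\qquad \|(L(t)-\lambda)^{-1}\|\le K\quad\text{for all }\lambda\in\Omega,\ t\in[0,T].
\end{equation}
Thus the spectrum avoids $\Omega$, and still does so if the field is changed by less than $1/K$. Eigenvalues may move freely inside the clouds, and radiation is allowed near the real axis.

Invertibility of $\partial_x-U$ in $L^2$ is equivalent to an exponential dichotomy \cite{BG}. For $\lambda$ in a neighborhood of $\Omega$, the equation $\Phi_x=U\Phi$ therefore has two independent Weyl solutions $\Phi_\pm$, decaying exponentially as $x\to\pm\infty$. For a localized field these are the Jost solutions. In general, the dichotomy projector $\Pi$ at $x=0$ is holomorphic in $\lambda$ and smooth in $t$. We choose nonvanishing holomorphic vectors $\Phi_\pm$ at $x=t=0$, which is possible on any planar domain, and extend them along $x=0$ by $\partial_t\Phi_\pm=[\Pi_t,\Pi]\Phi_\pm$.

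For a function $u(\lambda)$, let $J_j[u]$ be its mean on the circle $|\lambda-\lambda_j|=e\delta$ minus its mean on the circle $|\lambda-\lambda_j|=\delta$. We define the {\it counting function} of jet $j$ by
\begin{equation}\label{eq:count}
N_j(x,t)=J_j\big[\ln\|\Phi_-(x,t,\cdot)\|\big].
\end{equation}
Another choice of $\Phi_-$ only adds a constant integer to $N_j$.

To see the meaning of $N_j$, note that $\ln\|\Phi_-\|$ equals, up to a constant, the average of $\ln|\mathbf b\cdot\Phi_-|$ over unit vectors $\mathbf b\in\mathbb C^2$. By Jensen's formula, $N_j$ counts the eigenvalues of the problem on $(-\infty,x]$, averaged over the boundary condition at $x$. Their weight is $1$ in cloud $j$ and falls to $0$ at radius $e\delta$. So $N_j$ is the number of solitons of jet $j$ to the left of $x$. For a localized field, it goes from $0$ to the total number of eigenvalues in the cloud.

\subsection{Main result}

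\begin{theorem}\label{th:main}
For $\theta\in(0,1)$ there are positive constants $\delta_0$, $p$ and $C$, depending only on $\theta$ and $\lambda_1,\dots,\lambda_n$, with the following property. Let $\psi$ be $(\delta,A,K)$-confined, with $\delta\le\delta_0$ and $\varepsilon\le K^{-p}$. If a kinetic solution satisfies $|N_j-\bar N_j|\le e_0$ at $t=0$ for all $j$ and $x$, then
\begin{equation}\label{eq:main}
|N_j(x,t)-\bar N_j(x,t)|\le 3e_0+C\,(\delta^{1-\theta}t+\ln K)
\end{equation}
for all $j$, $x$ and $t\in[0,T]$. A kinetic solution with $e_0\le C\ln K$ always exists.
\end{theorem}

For two initially uniform jets, the densities averaged over a length $l$ of the overlap region obey Eq.~\eqref{eq:law}, up to the right side of Eq.~\eqref{eq:main} times $2/l$. The level lines of $N_j$ in this region follow lines of velocity $s_{jc}$, up to the right side of Eq.~\eqref{eq:main} divided by $\rho_{jc}$.

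The exponent of $\delta$ cannot exceed $1$, because moving all the eigenvalues of a jet by $\delta/2$ can change its velocity by $2\delta$. The proof also shows that large-scale densities are at most $C/\ln(1/\delta)$, in line with the condensate bound of ref.~\cite{ET}. At densities of this order, $\delta^{1-\theta}$ is smaller than every power of $\kappa\rho$. The theorem therefore confirms the full nonlinear form of Eq.~\eqref{eq:law}, beyond its rarefied limit.

We use a resolvent bound because $L$ is not self-adjoint. For example, a multiple-pole soliton of order $N$ has a single eigenvalue in the upper half-plane. Yet it spreads on the scale $x,t\sim N$ \cite{BBW}, whereas a single kinetic jet translates rigidly.

\section{Kinetic equations for a confined wave field}\label{sec:proof}

In this section, we prove Theorem~\ref{th:main}. We write $\lambda=\xi+i\eta$ and $B=\ln K$. We take $\delta_0$ small and $p\ge8$, and fix $p$ at the end. Constants $C$ depend only on $\theta$ and the $\lambda_j$.

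Let $\mathcal D_0$ be the upper half-disc with center $i\delta/A$ and radius $\Lambda=A^2/\delta$. Let $\mathcal D$ be $\mathcal D_0$ without the closed clouds. We work on the closure of $\mathcal D$, where $\eta\le K^2$.

\subsection{Time dependence of the Weyl solutions}

Set $a=\det(\Phi_-,\Phi_+)$, $\Theta=\|\Phi_-\|\|\Phi_+\|/|a|$ and $I(x)=\|\Phi_-(x)\|^{-2}\int_{-\infty}^x\|\Phi_-\|^2$.

\begin{lemma}\label{lem:weyl}
We have $1\le\Theta\le K^4$ and $1/(2\eta)\le I\le2K^4$. Moreover,
\begin{equation}\label{eq:time}
\partial_t\Phi_\pm=V\Phi_\pm+c_\pm\Phi_\pm+d_\pm\Phi_\mp,\qquad
\|d_\pm\Phi_\mp\|\le\varepsilon K^7\|\Phi_\pm\| ,
\end{equation}
where the scalars $c_\pm(x,t,\lambda)$ are holomorphic in $\lambda$.
\end{lemma}

\begin{proof}
The Hermitian part of $U$ is $\eta\sigma_3$. Hence $|\partial_x\ln\|\Phi_\pm\||\le\eta$, and $I\ge1/(2\eta)$. If $(\partial_x-U)f=g$ in $L^2$, integrating $\partial_x\|f\|^2$ gives
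\[
\|f(x)\|^2\le\eta\|f\|_2^2+\|f\|_2\|g\|_2\le2K^4\|g\|_2^2 .
\]
When $g$ is supported to the left of $x$, we have $f(x)=a^{-1}\Phi_+(x)\int\det(\Phi_-,g)$. Optimizing over such $g$ yields $\Theta^2I\le2K^4$. Since $\Theta\ge1$, the bounds on $\Theta$ and $I$ follow.

The vector $Z=\partial_t\Phi_--V\Phi_-$ decays at $-\infty$ and satisfies $Z_x=UZ+E\Phi_-$. Write $Z=c_-\Phi_-+d_-\Phi_+$. Then $c_-=\det(Z,\Phi_+)/a$ is holomorphic, and
\[
a\,d_-=\det(\Phi_-,Z)=\int_{-\infty}^x\det(\Phi_-,E\Phi_-).
\]
On a unit interval, the maximum of $\|\Phi_-\|^2$ is at most $1+2\eta$ times its integral. Therefore $\|d_-\Phi_+\|/\|\Phi_-\|\le\varepsilon(1+2\eta)\Theta I\le\varepsilon K^7$. The argument for $\Phi_+$ is symmetric.
\end{proof}

The coefficient $c_-$ collects the effect of the perturbation on all the solitons to the left of $x$, and it can be arbitrarily large. Being holomorphic, it drops out of Eq.~\eqref{eq:count}. This is why the number of solitons does not enter the theorem.

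\subsection{Growth along a path in space-time}

Consider a polygonal path of length $\ell=\int(|dx|+|dt|)$, and denote increments along it by $\Delta$. Define
\begin{equation}
w(\lambda)=\Delta\ln\|\Phi_-\|-\mathrm{Re}\int c_-\,dt .
\end{equation}
This quantity is additive under concatenation of paths. The circle means of a function holomorphic in an annulus do not depend on the radius, so
\begin{equation}\label{eq:flux}
\Delta N_j=J_j[w].
\end{equation}
Let $H$ be the harmonic function in $\mathcal D$ with boundary values $w$, and set
\[
n_j=J_j[H],\quad m_j=\max_{\delta\le|\lambda-\lambda_j|\le e\delta}|H|,\quad m=\max_jm_j,\quad
Y_j=\gamma_j\Big(\Delta x-v_j\Delta t-\sum_k\kappa_{jk}n_k\Big).
\]
Let $r_*$ be a quarter of the smallest of the numbers $\gamma_j$ and $|\lambda_j-\lambda_k|$, $j\ne k$.

\begin{lemma}\label{lem:harm}
We have $|w-H|\le4B$, $|n_j-\Delta N_j|\le8B$, and
\begin{equation}\label{eq:inner}
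|Y_j+n_j\ln(\delta/2\gamma_j)|\le m_j+C\delta\ln(1/\delta)(\ell+m).
\end{equation}
For $\delta\ln(1/\delta)\le r\le r_*$ and $\vartheta=\ln(2\gamma_j/r)/\ln(2\gamma_j/\delta)$,
\begin{equation}\label{eq:outer}
\max_{|\lambda-\lambda_j|=r}|H|\le(\vartheta+C\delta/r)\,m_j+|Y_j|+Cr(\ell+m).
\end{equation}
\end{lemma}

\begin{proof}
The function $h=\ln\|\Phi_-\|$ is subharmonic in $\lambda$, while $h-\ln\Theta=\ln|a|-\ln\|\Phi_+\|$ is superharmonic. The harmonic extension of its boundary values thus lies between $h$ and $h+4B$. Applying this at both ends of the path proves the first two bounds.

We next compare $w$ with its vacuum value $w_0=\eta(\Delta x+4\xi\Delta t)$. The ratio $z=\Phi_{-,2}/\Phi_{-,1}$ obeys $z_x=2i\lambda z-\psi^*-\psi z^2$. For $\eta>A$ the disc $|z|\le A/\eta$ is forward invariant, so some solution stays in it for all $x$. That solution grows exponentially to the right, and hence is $\Phi_-$. It follows that $|\Phi_{-,2}|/\|\Phi_-\|\le\min(1,A/\eta)$ for all $\eta$. The Hermitian parts of $U$ and $V$ are $\eta\sigma_3$ and $4\xi\eta\sigma_3+2i\eta Q$. Using Eq.~\eqref{eq:time} and $\varepsilon K^7\le\delta$, we obtain
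\[
|w-w_0|\le\ell\,\big[(2+8|\xi|)\min(\eta,A^2/\eta)+4A\min(\eta,A)+\delta\big].
\]
On the diameter of $\mathcal D_0$ this is at most $C\delta\ell(1+|\xi|/A)$. On the arc, at polar angle $\varphi$, it is at most $CA^2\ell/\sin\varphi$. Seen from a point within $r_*$ of some $\lambda_j$, the harmonic measure of $\mathcal D_0$ is at most $C\,d\xi/(1+\xi^2)$ on the diameter and $C\Lambda^{-1}\sin\varphi\,d\varphi$ on the arc. The corresponding mean of $|w-w_0|$ is at most $C\delta\ln(1/\delta)\ell$.

Now expand $H$ in a Laurent series around $\lambda_k$. The logarithmic term is $n_k\ln|\lambda-\lambda_k|$, with $|n_k|\le2m_k$. Let $f_k=\mathrm{Re}\sum_{l\ge1}\beta_l(\lambda-\lambda_k)^{-l}$ be the sum of the negative powers. Comparing Fourier coefficients on the circles of radii $\delta$ and $e\delta$ gives $|\beta_l|\le4m_k\delta^l$. Hence $|f_k|\le Cm_k\delta/|\lambda-\lambda_k|$ for $|\lambda-\lambda_k|\ge2\delta$. We can write
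\begin{equation}\label{eq:thouless}
H=w_0+\sum_k\Big(n_k\ln\Big|\frac{\lambda-\lambda_k}{\lambda-\lambda_k^*}\Big|+f_k\Big)+f_0 ,
\end{equation}
where $f_0$ is harmonic in all of $\mathcal D_0$. The sum is $O(\delta m)$ on $\partial\mathcal D_0$. Consequently $|f_0|\le C\delta\ln(1/\delta)(\ell+m)$ within $r_*$ of each $\lambda_j$.

The mean of Eq.~\eqref{eq:thouless} over $|\lambda-\lambda_j|=\delta$ gives Eq.~\eqref{eq:inner}, because $f_j$ has mean zero. On the circle of radius $r$, Eq.~\eqref{eq:thouless} gives
\[
H=Y_j+n_j\ln(r/2\gamma_j)+O\big(m_j\delta/r+r(\ell+m)\big).
\]
The main term equals $\vartheta[Y_j+n_j\ln(\delta/2\gamma_j)]+(1-\vartheta)Y_j$. Together with Eq.~\eqref{eq:inner}, this proves Eq.~\eqref{eq:outer}.
\end{proof}

\subsection{Maximum principle for the transfer matrix}

Let $M(\lambda)$ solve $dM=(U\,dx+V\,dt)M$ along the path, starting from the identity. It is an entire function of $\lambda$ whether or not $\psi$ solves the 1D-NLSE. Thus $\ln\|M\|$ is subharmonic also inside the clouds, where $w$ is not defined.

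\begin{lemma}\label{lem:max}
Let $r$ be as in Lemma~\ref{lem:harm}. Suppose that $|w|\le W$ on the annulus $\delta\le|\lambda-\lambda_j|\le r$, for the path and for all its initial parts, and that $\varepsilon K^{11}e^{2W}\int|dt|\le1$. Then $|\ln\|M\|-|w||\le9B$ on this annulus, and
\begin{equation}\label{eq:key}
(1-\vartheta-C\delta/r)\,m_j\le|Y_j|+Cr(\ell+m)+26B ,
\end{equation}
with $C$ independent of $W$.
\end{lemma}

\begin{proof}
Let $\Psi$ have columns $\Psi_\mp=\Phi_\mp\exp(-\int c_\mp dt)$, scaled to unit length at the start of the path, where $\Psi=\Psi_0$. By Eq.~\eqref{eq:time},
\[
d\Psi=(U\,dx+V\,dt)\Psi+\Psi\mathcal B\,dt ,
\]
with $\mathcal B$ off-diagonal. Hence $\det\Psi$ is constant. We have $\|\Psi_-\|=e^w$, so $K^{-4}\le\|\Psi_+\|e^{w}\le K^4$ by Lemma~\ref{lem:weyl}. It follows that $\|\mathcal B\|\le\varepsilon K^{11}e^{2W}$.

The matrix $S=\Psi^{-1}M\Psi_0$ obeys $dS=-\mathcal BS\,dt$, so $\|S^{\pm1}\|\le e$. Also $\|\Psi_0^{\pm1}\|\le2K^4$ and $K^{-4}e^{|w|}\le\|\Psi\|\le2K^4e^{|w|}$. The first claim now follows from $M=\Psi S\Psi_0^{-1}$.

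The maximum principle for $\ln\|M\|$ in the full disc of radius $r$, together with $|w-H|\le4B$, gives $m_j\le\max_{|\lambda-\lambda_j|=r}|H|+26B$. Inserting Eq.~\eqref{eq:outer} proves Eq.~\eqref{eq:key}.
\end{proof}

\subsection{Densities and velocities of the jets}

We apply Lemma~\ref{lem:max} twice, first to bound the densities and then to find the velocities.

{\it Step 1: the density bound.} For small $\delta$, Eq.~\eqref{eq:inner} and the definition of $Y_j$ imply
\begin{equation}\label{eq:nk}
\max_k|n_k|\le\frac{C(\ell+m)}{\ln(1/\delta)},\qquad |Y_j|\le C\ell+\frac{Cm}{\ln(1/\delta)} .
\end{equation}
Fix $r=r_0$ so that $Cr_0\le1/4$ in Eq.~\eqref{eq:key}. Then $\vartheta\to0$ as $\delta\to0$. If Lemma~\ref{lem:max} applies for every $j$, Eqs.~\eqref{eq:key} and \eqref{eq:nk} give $m\le C(\ell+B)$. By Eq.~\eqref{eq:outer} and the maximum principle for $H$, we then have $|w|\le C_1(\ell+B)$ on all the annuli $\delta\le|\lambda-\lambda_j|\le r_0$. The constant $C_1$ does not depend on $W$.

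Take $W=3C_1B$ and $p\ge13+6C_1$, and consider a path with $\ell\le B$. The maximum of $|w|$ over the annuli starts from zero and varies continuously along the path. If it reached $W$, the lemma would apply up to the first such point and would bound it by $2C_1B$, a contradiction. So the lemma applies to the whole path.

By additivity, $|w|\le2C_1(\ell+B)$ on the annuli for paths of any length. For every path we therefore have
\begin{equation}\label{eq:lip}
m\le C(\ell+B),\qquad |\Delta N_j|\le\frac{C\ell}{\ln(1/\delta)}+CB .
\end{equation}

{\it Step 2: characteristics.} Put $y_j=x-v_jt-\sum_k\kappa_{jk}N_k$. This function is continuous, and Eq.~\eqref{eq:lip} gives
\[
|\Delta y_j-\Delta x|\le\tfrac12|\Delta x|+C(|\Delta t|+B).
\]
Given $(x,t)$ and $t'$ with $|t-t'|\le B$, the intermediate value theorem provides $x'$ with $y_j(x',t')=y_j(x,t)$ and $|x'-x|\le CB$. Repeating this, we join a point $(x_0,0)$ to $(x,t)$ by a polygon of length at most $C(t+B)$. The function $y_j$ has the same value at all the vertices and varies by at most $CB$ along the polygon.

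{\it Step 3: the flux across a characteristic.} Take $r=2\gamma_j(\delta/2\gamma_j)^{1-\theta}$. Then $\vartheta=1-\theta$, and $C\delta/r\le\theta/2$ for small $\delta$. Consider a piece of the polygon of length $\ell\le B/r\le K^2$. On it, $|Y_j|\le\gamma_j|\Delta y_j|+CB\le CB$ by Lemma~\ref{lem:harm}, and $r(\ell+m)\le CB$ by Eq.~\eqref{eq:lip}.

If Lemma~\ref{lem:max} applies, Eq.~\eqref{eq:key} gives $m_j\le CB$. Eq.~\eqref{eq:outer} then gives $|w|\le C_2B$ on $\delta\le|\lambda-\lambda_j|\le r$, with $C_2$ independent of $W$. We take $W=2C_2B$ and fix $p=13+6C_1+4C_2$. The continuity argument of Step~1 shows that the lemma does apply.

By Eq.~\eqref{eq:flux}, $N_j$ changes by at most $2C_2B$ on each piece. Summing over the pieces yields
\begin{equation}\label{eq:transport}
|N_j(x,t)-N_j(x_0,0)|\le C(\delta^{1-\theta}t+B),\qquad y_j(x,t)=y_j(x_0,0).
\end{equation}

{\it Step 4: comparison.} By Eq.~\eqref{eq:nu}, $|N_j-g_j(y_j)|\le3e_0/2$ at $t=0$. By Eq.~\eqref{eq:transport}, the same bound holds at time $t$ with $C(\delta^{1-\theta}t+B)$ added. Also $|g_j(y_j)-g_j(\bar y_j)|\le\frac12\max_k|N_k-\bar N_k|$. Taking the maximum over $j$ proves Eq.~\eqref{eq:main}.

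{\it Step 5: existence of a kinetic solution.} Consider a segment at $t=0$, oriented to the right. Since $dt=0$, Lemma~\ref{lem:max} applies for any $W$. The bounds on $I$ give $e^{-2w}\le4K^6$, so $|w|=w+O(B)$. Circle means of a subharmonic function increase with the radius, and hence
\[
\Delta N_j\ge J_j[\ln\|M\|]-CB\ge-CB .
\]
Let $\rho_*=C/\ln(1/\delta)$ be the slope in Eq.~\eqref{eq:lip}. The function
\[
\bar N_j(x,0)=\inf_{x'}\big[N_j(x',0)+\rho_*\max(x-x',0)\big]
\]
is nondecreasing, $\rho_*$-Lipschitz, and within $CB$ of $N_j(x,0)$. For small $\delta$, the associated map $x\mapsto\bar y_j(x,0)$ has slope at least $1/2$. The relation $g_j(\bar y_j)=\bar N_j$ at $t=0$ then defines functions $g_j$ satisfying Eq.~\eqref{eq:nu}. This completes the proof of Theorem~\ref{th:main}. \qed

\section{Soliton gas jets in deep water}\label{sec:water}

In this section, we deduce confinement from the initial data, so that Theorem~\ref{th:main} becomes a prediction.

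\subsection{Model and results}

Ref.~\cite{Fache} models the tank by the spatial Dysthe equation \cite{Dysthe,GC}. Let $k_0$ be the carrier wavenumber, $a_0$ the unit of envelope amplitude, and $\beta$ the finite-depth factor in the cubic term. In dimensionless variables, the model is Eq.~\eqref{eq:nls} with
\begin{equation}\label{eq:dysthe}
F=-i\chi\big(6|\psi|^2\psi_x+2\psi\,\partial_x|\psi|^2\big)+2\chi\,\psi\,|\partial_x|\,|\psi|^2,\qquad \chi=\sqrt{2/\beta}\;k_0a_0 .
\end{equation}
Here $|\partial_x|$ is the Fourier multiplier $|k|$. By a solution we mean a smooth periodic solution, or one that is continuous in time in all Sobolev spaces on the line. The statements hold for as long as the solution exists in this class. We fix $\theta$ and $\delta\le\delta_0$.

\begin{theorem}\label{th:per}
Let the initial field be smooth and periodic, and let its spectrum in $\mathrm{Im}\,\lambda>0$ lie in the clouds. There are $A$, $K$ and $c>0$, independent of $\chi$, such that for all small $\chi$ the solution satisfies the hypotheses of Theorem~\ref{th:main} for $T\le c/\chi$.
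\end{theorem}

Our second result concerns localized jets. Let $\psi^0$ be the $N$-soliton solution of the 1D-NLSE with eigenvalues $\mu_k$ and norming constants $b_k$, defined by $\Phi_-=b_k\Phi_+$ at $\lambda=\mu_k$. Its $4N$ real parameters are the quadruples $(\mathrm{Re}\,\mu_k,\mathrm{Im}\,\mu_k,\ln|b_k|,\arg b_k)$.

\begin{theorem}\label{th:rand}
Fix $\sigma>0$. Let the quadruples be independent, each with a probability density at most $N^\sigma$. Let each $\mu_k$ lie within $\delta/2$ of some $\lambda_j$, and let $|\ln|b_k||\le N^2$. There is an exponent $p_1$ such that, for large $N$, the following holds with probability at least $1-1/N$. For all $\chi\le N^{-p_1}$ and $T\le N^2$, every solution with initial field $\psi^0(\cdot,0)$ satisfies the hypotheses of Theorem~\ref{th:main} with $K\le N^{p_1}$.
\end{theorem}

This covers the synthesis used in ref.~\cite{Fache}, with eigenvalues uniform in small squares and uniform phases, once the moduli $|b_k|$ are blurred by a relative amount $1/N$. Jets of fixed density cross in a time of order $N$. Over this time, the error per soliton is $O(\delta^{1-\theta}+N^{-1}\ln N)$. By comparison, a direct Gronwall estimate reaches only times of order $\ln(1/\chi)$.

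\subsection{Periodic jets}

We prove Theorem~\ref{th:per}. By the Appendix, for small $\chi$ we have $|\psi|\le A$ and $\|F\|_2\le C\chi$ on one period, at all times. Here constants depend on the initial field and on its period $X$. For $\eta\ge2A$, the resolvent is bounded by $1/A$, since $i\sigma_3\partial_x$ is self-adjoint.

For $\eta\le2A$, let $M$ be the transfer matrix over one period at fixed $t$. Transfer matrices over parts of a period have norm at most $e^{\eta X}$. The derivative $\partial_t\,\mathrm{tr}M$ is the trace of the integral of $E$ between two such matrices, because the terms in $V$ cancel by periodicity. Hence $|\partial_t\,\mathrm{tr}M|\le C\chi$.

The spectrum is the set where $\mathrm{tr}M\in[-2,2]$. At $t=0$, the trace stays at a positive distance from this interval on $\Omega\cap\{\eta\le2A\}$. This follows from compactness and from $\mathrm{tr}M-2\cos\lambda X\to0$ as $|\xi|\to\infty$. Half of that distance remains for $t\le c/\chi$.

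The Floquet multipliers are then uniformly away from the unit circle. The Green function decays exponentially with uniform constants, which gives Eq.~\eqref{eq:conf}. Finally, $\varepsilon\le C\chi\le K^{-p}$ for small $\chi$. \qed

\subsection{Random $N$-soliton jets}

We prove Theorem~\ref{th:rand}. Constants may now depend on $\delta$ and $\sigma$. We use four standard facts about $N$-soliton solutions with distinct eigenvalues \cite{FT,Kaup,Yang}.

(a) The Jost solutions are $\Psi=(\Phi_-,\Phi_+)=De^{-i(\lambda x+2\lambda^2t)\sigma_3}$. The matrix $D$ is a product of Darboux factors $1-(\mu_k-\mu_k^*)P_k/(\lambda-\mu_k^*)$, and $a=\prod_k(\lambda-\mu_k)/(\lambda-\mu_k^*)$. Here $P_k$ is the orthogonal projector onto a solution of the Lax pair at $\mu_k$ for the field built in the first $k-1$ steps. Step $k$ adds a fixed multiple of $\mathrm{Im}\,\mu_k\,(P_k)_{12}$ to the field.

(b) Put $\zeta_k=b_ke^{2i(\mu_kx+2\mu_k^2t)}$, $h_k=\zeta_k/a'(\mu_k)$ and $G_{kl}=h_k/(\mu_k-\mu_l^*)$. Then $\psi^0=-2i\sum_ku_k^*$, where $(1+GG^*)u=h$ and the star is entrywise conjugation.

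(c) The spectral projector of $L$ at $\mu_k$ or $\mu_k^*$ has norm $\|\Phi\|_2^2/|2\int\Phi_1\Phi_2|$, where $\Phi$ is the eigenfunction at $\mu_k$. The continuous spectrum contributes the kernel $(2\pi)^{-1}\int\Psi(x,\xi)\sigma_3\Psi(x',\xi)^\dagger\sigma_3\,d\xi/(\xi-\lambda)$ to the resolvent.

(d) Every $L^2$ solution $q$ of the 1D-NLSE linearized at $\psi^0$ has the form
\begin{equation}\label{eq:complete}
q=\sum_\tau q_\tau\,\partial_\tau\psi^0+\int_{\mathbb R}\big[(f\Phi_{+,2}^2)^*-f\Phi_{+,1}^2\big]d\xi,\qquad
f=\frac1{\pi a^2}\int\big(q\Phi_{-,2}^2+q^*\Phi_{-,1}^2\big)dx .
\end{equation}
The index $\tau$ runs over the $4N$ parameters, and $q_\tau$ and $f$ do not depend on time. The sum and the integral are orthogonal for the form $\omega(q,q')=\mathrm{Im}\int q^*q'$. On the $N$-soliton manifold, $\omega$ is a fixed multiple of $\mathrm{Re}\sum_kd\mu_k\wedge d\ln b_k$. Each $q_\tau$ is therefore a fixed multiple of $\omega(q,\partial_{\tau'}\psi^0)$, where $\tau'$ is conjugate to $\tau$.

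{\it Step 1: size of the field.} Let $\mathcal S$ be the event that all the distances $|\mu_k-\mu_l|$ exceed $N^{-C_0}$. For large $C_0$, its probability is at least $1-1/(2N)$. Let $R$ stand for any of $\psi^0,\psi^0_x,\psi^0_t,\psi^0_{xt}$.

By (a), $|\psi^0|\le CN$, and $\partial_xP_k$ is a polynomial in $P_k$, $\mu_k$, the preceding field, and their conjugates. Induction on the number of derivatives, and the 1D-NLSE, give $|R|\le N^C$.

Let $\gamma_*=\min_j\gamma_j$. On $\mathcal S$, for $x\ge N^3$ and $t\le N^2$, we have $|h_k|\le e^{-\gamma_*x}$. The system in (b) is then solved by its Neumann series. The region $x\le-N^3$ follows by reflection. Altogether,
\begin{equation}\label{eq:tail}
|R|\le N^C\phi(x),\qquad \phi(x)=\min\big(1,e^{-\gamma_*(|x|-N^3)}\big).
\end{equation}

{\it Step 2: sensitivity to the parameters.} By (b) and Cramer's rule, $R$ is a rational function of degree at most $N^C$ in the real and imaginary parts of the $\mu_k$ and $\zeta_k$. Fix $(x,t)$ and all the quadruples except the $k$th. Use $(\mathrm{Re}\,\mu_k,\mathrm{Im}\,\mu_k,\ln|\zeta_k|,\arg\zeta_k)$ as integration variables, which has unit Jacobian. We may let $\mu_k$ and $\ln|\zeta_k|$ run independently over their ranges, since Eq.~\eqref{eq:tail} uses only these ranges and $\mathcal S$. The range of $\ln|\zeta_k|$ has length at most $C(N^2+|x|)$.

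On each coordinate line, the part in $\mathcal S$ splits into at most $N^C$ intervals on which $\mathrm{Re}\,R$ and $\mathrm{Im}\,R$ are monotone. The total variation of $R$ along the line is thus at most $N^C\phi(x)$. Returning to the variables $\tau$ costs a factor $C(1+|x|+t)$, so
\[
\mathbb E\big[\mathbf 1_{\mathcal S}\,|\partial_\tau R|\big]\le N^C(1+|x|)^2\phi(x).
\]
We integrate over $\mathbb R\times[0,N^2]$, sum over $\tau$ and $R$, and apply Markov's inequality. For any function $g$, the space-time integral of $|g|+|g_x|+|g_t|+|g_{xt}|$ controls $\sup_t(\|g\|_1+\|g\|_\infty)$. With probability at least $1-1/N$, the event $\mathcal S$ therefore holds and
\begin{equation}\label{eq:tangent}
\|\partial_\tau\psi^0\|_1+\|\partial_\tau\psi^0\|_\infty\le N^C\qquad\text{for all }\tau\text{ and }t\le N^2 .
\end{equation}
We work on this event from now on.

{\it Step 3: linearized flow and resolvent.} For real $\xi$, $D$ is unitary, tends to $1$ at infinity, and satisfies $\|\partial_\xi D\|\le CN/(1+\xi^2)$. Let $S(x,\xi)$ be an entry of $D$ or the square of an entry. Write $S(x,\xi)=S(x,\infty)-\int_\xi^\infty\partial_{\xi'}S\,d\xi'$ and apply Plancherel's theorem for each $\xi'$. This shows that $f\mapsto\int Se^{ik\xi x}f\,d\xi$, with $k=\pm1,\pm2$, has norm at most $CN$ in $L^2$.

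This bound and its adjoint control the integral in Eq.~\eqref{eq:complete}, while Eq.~\eqref{eq:tangent} controls the sum. The linearized flow thus has $L^2$ norm at most $N^C$ between any two times in $[0,N^2]$.

A variation $q$ of the field moves $\mu_k$ by $-i\int(q^*\Phi_1^2+q\Phi_2^2)/(2\int\Phi_1\Phi_2)$ to first order. By (d) and Eq.~\eqref{eq:tangent}, this is at most $N^C\|q\|_\infty$. Using both $q$ and $iq$, we find that the projectors in (c) have norm at most $N^C$. The continuous part of the resolvent has norm at most $CN^2/\eta$. With $A=CN\ge\sup|\psi^0|+1$, the field $\psi^0$ is therefore $(\delta,A,K_0)$-confined with $K_0=N^C$.

{\it Step 4: the Dysthe solution.} For large $p_1$, the Appendix gives $\|\psi\|_{H^1}\le N^C$ and $\|F\|_2\le N^C\chi$. The difference $q=\psi-\psi^0$ solves the linearized equation with source $F+O(N^C|q|^2)$. Also $\|q\|_\infty^2\le\|q\|_2\|q_x\|_2\le N^C\|q\|_2$. Duhamel's formula gives
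\[
\|q(t)\|_2\le N^C\Big(\chi+\sup_{t'\le t}\|q(t')\|_2^{3/2}\Big).
\]
By continuity, $\|q\|_2\le2N^C\chi$ on $[0,T]$ if $p_1$ is large. Increasing $p_1$, we obtain $\|q\|_\infty\le1/(2K_0)$ and $\varepsilon\le\sup_t\|F\|_2\le(2K_0)^{-p}$. The Lax operators of $\psi$ and $\psi^0$ differ in norm by $\|q\|_\infty$, so $\psi$ is confined with $K=2K_0$. \qed

\section{Conclusion}\label{sec:conclusion}

In this paper, we have proved that the kinetic equations for SG jets, and in particular the collision law measured in ref.~\cite{Fache}, do not require integrable dynamics. They hold for any field with a small residual whose spectrum remains confined, with an error that is nearly optimal in the cloud radius. For the Dysthe equation, we have verified confinement for periodic jets and for random $N$-soliton jets.

We have not evaluated the constants, so we do not claim that the steepness $0.115$ of the experiment lies in the proved range. Nor have we shown that an arbitrarily large gas stays confined at fixed steepness, since the clouds are expected to spread eventually. Condition~\eqref{eq:conf} can, however, be examined on recorded data, through the smallest singular value of the discretized operator $L-\lambda$. Finding the spreading time of the clouds, and treating gases with a broad DOS, remain open problems.

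\appendix*
\section{Bounds on the higher-order terms}

In this Appendix, we bound the residual \eqref{eq:dysthe} using a gauge transformation of the kind introduced for the Dysthe equation in ref.~\cite{FD}. Put $\varrho=|\psi|^2$ and $\mathcal P=\mathrm{Im}(\psi^*\psi_x)$. The equation implies $\varrho_t+(2\mathcal P+5\chi\varrho^2)_x=0$. The mass $\mathcal M=\int\varrho$ is therefore conserved, and there is a function $\Gamma$ with $\Gamma_x=\varrho$ and $\Gamma_t=-2\mathcal P-5\chi\varrho^2$. The field $u=\psi e^{i\chi\Gamma}$ satisfies
\[
iu_t+u_{xx}+2\varrho u+6i\chi\varrho u_x+2\chi^2\varrho^2u-2\chi u|\partial_x|\varrho=0 .
\]
This equation has the Hamiltonian form $iu_t=\delta\mathcal H/\delta u^*$. In terms of $\psi$, the conserved energy is
\[
\mathcal H=\int\Big(|\psi_x|^2-\varrho^2+5\chi\varrho\mathcal P+\tfrac{10}3\chi^2\varrho^3+\chi\varrho|\partial_x|\varrho\Big)dx .
\]

On the line, $\|\psi\|_\infty^2\le\mathcal M^{1/2}\|\psi_x\|_2$. Hence $\int\varrho^2\le\mathcal M^{3/2}\|\psi_x\|_2$, and the last three terms are bounded by $C(\chi\mathcal M+\chi^2\mathcal M^2)\|\psi_x\|_2^2$. When $\chi\mathcal M$ is small, it follows that at all times
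\[
\|\psi_x(t)\|_2^2\le C\big(\|\psi_x(0)\|_2^2+\mathcal M^3\big),\qquad
\|F\|_2\le C\chi\|\psi\|_\infty^2\|\psi_x\|_2 .
\]
For the data of Theorem~\ref{th:rand}, the initial norms are at most $N^C$ by Eq.~\eqref{eq:tail}. In the periodic case, the integrals are taken over one period and $\|\psi\|_\infty^2\le\mathcal M/X+2\mathcal M^{1/2}\|\psi_x\|_2$. The same argument then bounds $\|\psi\|_{H^1}$ and $\|F\|_2/\chi$ uniformly in time.

\begin{thebibliography}{99}
\bibitem{Zakharov} V. E. Zakharov, Sov. Phys. JETP {\bf 33}, 538 (1971).
\bibitem{El03} G. A. El, Phys. Lett. A {\bf 311}, 374 (2003).
\bibitem{EK} G. A. El and A. M. Kamchatnov, Phys. Rev. Lett. {\bf 95}, 204101 (2005).
\bibitem{ET} G. El and A. Tovbis, Phys. Rev. E {\bf 101}, 052207 (2020).
\bibitem{BDS} C. Boldrighini, R. L. Dobrushin, and Yu. M. Sukhov, J. Stat. Phys. {\bf 31}, 577 (1983).
\bibitem{CS} D. A. Croydon and M. Sasada, Commun. Math. Phys. {\bf 383}, 427 (2021).
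\bibitem{Girotti} M. Girotti, T. Grava, R. Jenkins, K. T.-R. McLaughlin, and A. Minakov, Commun. Pure Appl. Math. {\bf 76}, 3233 (2023).
\bibitem{Doyon} B. Doyon, Where solitons are in a KdV soliton gas, arXiv:2605.18093.
\bibitem{AN} A. Aggarwal and M. Nicoletti, Hydrodynamic limit of the Toda lattice, arXiv:2611.23805.
\bibitem{Fache} L. Fache, F. Bonnefoy, G. Ducrozet, F. Copie, F. Novkoski, G. Ricard, G. Roberti, E. Falcon, P. Suret, G. El, and S. Randoux, Interaction of soliton gases in deep-water surface gravity waves, Phys. Rev. E {\bf 109}, 034207 (2024).
\bibitem{Congy} T. Congy, H. T. Carr, G. Roberti, and G. A. El, Riemann problem for polychromatic soliton gases: a testbed for the spectral kinetic theory, arXiv:2405.05166.
\bibitem{Thouless72} D. J. Thouless, J. Phys. C {\bf 5}, 77 (1972).
\bibitem{CraigSimon} W. Craig and B. Simon, Duke Math. J. {\bf 50}, 551 (1983).
\bibitem{JM} R. Johnson and J. Moser, Commun. Math. Phys. {\bf 84}, 403 (1982).
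\bibitem{Thouless83} D. J. Thouless, Phys. Rev. B {\bf 27}, 6083 (1983).
\bibitem{EKPZ} G. A. El, A. M. Kamchatnov, M. V. Pavlov, and S. A. Zykov, J. Nonlinear Sci. {\bf 21}, 151 (2011).
\bibitem{DSY} B. Doyon, H. Spohn, and T. Yoshimura, Nucl. Phys. B {\bf 926}, 570 (2018).
\bibitem{HD} F. H\"ubner and B. Doyon, Existence and uniqueness of solutions to the generalized hydrodynamics equation, arXiv:2411.04922.
\bibitem{BG} A. Ben-Artzi and I. Gohberg, Dichotomy of systems and invertibility of linear ordinary differential operators, Oper. Theory Adv. Appl. {\bf 56}, 90 (1992).
\bibitem{BBW} D. Bilman, R. Buckingham, and D.-S. Wang, Far-field asymptotics for multiple-pole solitons in the large-order limit, arXiv:1911.04327.
\bibitem{Dysthe} K. B. Dysthe, Proc. R. Soc. Lond. A {\bf 369}, 105 (1979).
\bibitem{GC} A. Goullet and W. Choi, Phys. Fluids {\bf 23}, 016601 (2011).
\bibitem{FT} L. D. Faddeev and L. A. Takhtajan, {\it Hamiltonian Methods in the Theory of Solitons} (Springer, 1987), Part I.
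\bibitem{Kaup} D. J. Kaup, J. Math. Anal. Appl. {\bf 54}, 849 (1976).
\bibitem{Yang} J. Yang, {\it Nonlinear Waves in Integrable and Nonintegrable Systems} (SIAM, 2010), Chap. 2.
\bibitem{FD} F. Fedele and D. Dutykh, Hamiltonian form and solitary waves of the spatial Dysthe equations, JETP Lett. {\bf 94}, 840 (2012).
\end{thebibliography}

\end{document}
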